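# Joint Transmission and State Estimation: A Likelihood Ratio Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memoryless channel is considered whose receiver must decode a message and also estimate a random state sequence that neither terminal observes. Zhang, Vedantam, and Mitra determined the largest rate compatible with a given distortion. A short, self-contained proof of their theorem is given here. Each direction rests on one application of Jensen's inequality, and the same likelihood ratio appears in both. The distortion enters only through its mean, so the codewords need not be constrained. No coding theorem is quoted, and no use is made of types, typicality, the law of large numbers, Fano's inequality, the chain rule, or any property of the capacity-distortion function. The argument also covers an additional input cost.

**Index Terms:** capacity-distortion function, channel state estimation, Jensen's inequality, likelihood ratio

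## I. Introduction

In this paper, we revisit the tradeoff between sending data over a state-dependent channel and learning the state of that channel. The tradeoff arises whenever one waveform both carries a message and probes the environment, as in sonar or spectrum sharing. Zhang, Vedantam, and Mitra [1, Thm. 1] resolved it by charging each input letter the least distortion attainable by a receiver that knows the letter. The best rate at distortion $D$ is the largest mutual information among input distributions whose mean charge is at most $D$.

The existing proofs go through the theory of cost-constrained coding. In [1], achievability is deduced from the coding theorem for constant composition codes. The converse combines Fano's inequality, single-letterization, the concavity of the capacity-distortion function, and a lemma on irrelevant observations. The conference version [2] is shorter, but it ends by quoting the capacity-cost theorem. Choudhuri, Kim, and Mitra [3] recover the formula by specializing a block Markov coding result for an encoder that observes past states. The shortest direct argument known to us is that of Kobayashi, Caire, and Kramer [4], for the companion model in which the transmitter estimates the state; see also [5]. The table compares the ingredients.

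| Step | Earlier proofs | This paper |
|---|---|---|
| Reliable decoding | Constant composition coding theorem [1], or typicality and the packing lemma [4] | Jensen's inequality for $t^\rho$ |
| Meeting the distortion level | Constant composition [1], or the typical average lemma, a back-off from $D$, and continuity in $D$ [4] | Averaging one score over codebooks |
| Bounding the rate | Fano's inequality, the chain rule, and concavity and monotonicity in $D$ [1], [4] | Jensen's inequality for $\log t$, and a convergent subsequence |
| Bounding the distortion | A separate lemma on estimators [1], [3], [5] | The same idea, as one conditioning |

Two observations account for the savings. First, distortion and error probability are both nonnegative. A bound on the distortion plus $n$ times the error probability therefore controls both, and such a bound needs only their means. Second, for any code, the mean log-likelihood ratio and the mean charge are determined exactly by the frequencies of the letters in the codebook. This one distribution serves for the whole converse, so there are no per-letter bounds to recombine.

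The individual devices are known, and our contribution is their assembly into a short and complete proof. Decoding first and then estimating is the scheme of [1]. The error bound joins Gallager's fractional moment [6] to the first-moment calculation of Lomnitz and Feder [7]. The rate bound is classical. Our derivation of it is an instance of the Donsker–Varadhan inequality [8], with a product reference measure as in the meta-converse [9]. The conditioning step is the idea behind [1, Lem. 1], a version of which [3] traces to Blackwell. All of these steps are proved below.

Section II fixes the model. Section III states the theorem and proves achievability, and Section IV proves the converse. Section V adds an input cost, and Section VI concludes.

## II. Basic Problem Formulation

The model is that of [1]. Logarithms are natural.

*Channel:* The input, output, and state alphabets $\mathcal X,\mathcal Y,\mathcal S$ are finite. The state has distribution $P_S$, and the transition law is $P(y|x,s)$.

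*Distortion:* A function $d:\mathcal S\times\mathcal S\to[0,\bar D]$, with $\bar D<\infty$.

*Code:* A $(K,n)$-code consists of codewords $x^n(1),\dots,x^n(K)\in\mathcal X^n$, a decoder $\hat M=g_n(Y^n)$, and a state estimator $\hat S^n=h_n(Y^n)$, all deterministic. The message $M$ is uniform on $\{1,\dots,K\}$, the input is $X^n=x^n(M)$, and

$$
\Pr[S^n=s^n,Y^n=y^n\mid M=m]=\prod_{i=1}^n P_S(s_i)\,P(y_i|x_i(m),s_i). \tag{1}
$$

*Performance:* The error probability and the average distortion of a code are

$$
P_e^{(n)}=\Pr[\hat M\ne M],\qquad \bar d^{(n)}=\frac1n\sum_{i=1}^n\mathbf E\,d(S_i,\hat S_i).
$$

*Capacity-distortion function:* A pair $(R,D)$ of nonnegative numbers is achievable if some sequence of $(\lceil e^{nR}\rceil,n)$-codes has $P_e^{(n)}\to0$ and $\limsup_n\bar d^{(n)}\le D$. The supremum of such $R$ is denoted by $C(D)$.

## III. The Capacity-Distortion Function and Proof of Achievability

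The estimation cost of a letter $x$ is

$$
d^*(x)=\min_{h:\mathcal Y\to\mathcal S}\ \sum_{s,y}P_S(s)P(y|x,s)\,d(s,h(y)), \tag{2}
$$

and $h^*(x,\cdot)$ denotes a minimizer. Let $W(y|x)=\sum_sP_S(s)P(y|x,s)$. For an input distribution $p$, with output distribution $q(y)=\sum_xp(x)W(y|x)$, write

$$
d^*(p)=\sum_xp(x)d^*(x),\qquad I(p)=\sum_{x,y}p(x)W(y|x)\log\frac{W(y|x)}{q(y)},
$$

omitting terms of zero probability. Thus $I(p)$ is the mutual information $I(X;Y)$ when $X\sim p$. Both functions are continuous on the compact simplex of input distributions.

**Theorem 1** (Zhang, Vedantam, and Mitra [1]). *Let $\mathcal P_D=\{p:d^*(p)\le D\}$. If $\mathcal P_D$ is nonempty, then*

$$
C(D)=\max_{p\in\mathcal P_D}I(p).
$$

*If $\mathcal P_D$ is empty, then no pair $(R,D)$ is achievable.*

Both halves of the proof use the likelihood ratio

$$
L=\frac{W^n(Y^n|X^n)}{q^n(Y^n)}=\prod_{i=1}^n\frac{W(Y_i|X_i)}{q(Y_i)}. \tag{3}
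$$

In both, every transmitted letter lies in the support of $p$, so $0<L<\infty$ with probability one.

*Proof of achievability:* Fix $p\in\mathcal P_D$, and let $0<R<I(p)$ or $R=0$. Put $K=\lceil e^{nR}\rceil$, and draw all $nK$ letters of the codebook independently from $p$. Let $\hat M$ be the first index $m$ that maximizes $W^n(Y^n|x^n(m))$, and let $\hat S_i=h^*(x_i(\hat M),Y_i)$.

In this proof, $\Pr$ and $\mathbf E$ include the draw of the codebook. The triples $(X_i,S_i,Y_i)$ are then i.i.d. with $X_i\sim p$. Given $(M,X^n,Y^n)$, each unsent codeword still has law $p^n$, so its likelihood has mean $q^n(Y^n)$. Hence

$$
Z=\sum_{m\ne M}\frac{W^n(Y^n|x^n(m))}{W^n(Y^n|X^n)}
\quad\text{satisfies}\quad
\mathbf E[Z\mid M,X^n,Y^n]=\frac{K-1}{L}\le\frac{e^{nR}}{L}.
$$

A decoding error forces $Z\ge1$. For $0<\rho\le1$, Jensen's inequality, applied conditionally, gives

$$
\Pr[\hat M\ne M]\le\mathbf E[Z^\rho]\le\mathbf E\big[(e^{nR}/L)^\rho\big]=\phi(\rho)^n,
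\qquad
\phi(\rho)=\mathbf E\left[\left(\frac{e^Rq(Y_1)}{W(Y_1|X_1)}\right)^{\rho}\right]. \tag{4}
$$

The function $\phi$ is a finite sum of exponentials, with $\phi(0)=1$ and $\phi'(0)=R-I(p)$. If $R<I(p)$, a small $\rho$ therefore gives $\Pr[\hat M\ne M]\le\theta^n$ for a constant $\theta\in(0,1)$. If $R=0$, there is only one message and this bound is trivial.

For the state estimate, we have

$$
d(S_i,\hat S_i)\le d(S_i,h^*(X_i,Y_i))+\bar D\,\mathbf 1\{\hat M\ne M\},
$$

and the right side has mean at most $d^*(p)+\bar D\theta^n\le D+\bar D\theta^n$. Give each codebook the score $\bar d^{(n)}+nP_e^{(n)}$, and for each $n$ choose one whose score is at most the mean. It satisfies

$$
\bar d^{(n)}+nP_e^{(n)}\le D+(\bar D+n)\theta^n. \tag{5}
$$

The right side tends to $D$, and both terms on the left are nonnegative. Thus $\limsup_n\bar d^{(n)}\le D$ and $P_e^{(n)}=O(1/n)$, so $(R,D)$ is achievable. It follows that $C(D)\ge I(p)$ for every $p\in\mathcal P_D$. ∎

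## IV. Proof of Converse

In this section, we show that every achievable pair $(R,D)$ satisfies $R\le I(p)$ for some $p\in\mathcal P_D$.

*Proof:* Take any $(K,n)$-code, and let

$$
p_n(x)=\frac1n\sum_{i=1}^n\Pr[X_i=x]
$$

be the frequency of the letter $x$ in its codebook. We prove below that

$$
(1-P_e^{(n)})\log K\le nI(p_n)+\log2, \tag{6}
$$

$$
d^*(p_n)\le\bar d^{(n)}. \tag{7}
$$

Given a sequence of codes achieving $(R,D)$, pass to a subsequence along which $p_n$ converges to some $p$. Since $\log K\ge nR$, dividing (6) by $n$ gives $R\le I(p)$ in the limit. Likewise, (7) gives $d^*(p)\le D$, as required.

*Proof of (6):* Form $q$ and $L$ from $p_n$. The laws of the pairs $(X_i,Y_i)$, averaged over $i$, equal $p_n(x)W(y|x)$. Linearity of expectation therefore gives

$$
\mathbf E\log L=nI(p_n).
$$

Let $T=K$ if $\hat M=M$, and $T=1$ otherwise. For each $y^n$, one message has $T=K$ and the other $K-1$ have $T=1$. The pair $(m,y^n)$ has probability $W^n(y^n|x^n(m))/K$, and dividing by $L$ replaces this likelihood by $q^n(y^n)$. Including the pairs of zero probability only increases the resulting sum, so

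$$
\mathbf E\,\frac TL\le\sum_{y^n}q^n(y^n)\,\frac{K+(K-1)}{K}\le2.
$$

By Jensen's inequality,

$$
(1-P_e^{(n)})\log K-nI(p_n)=\mathbf E\log\frac TL\le\log2.
$$

*Proof of (7):* Fix $i$, and condition on $M=m$ and on all outputs other than $Y_i$. By (1), the pair $(S_i,Y_i)$ still has law $P_S(s)P(y|x_i(m),s)$, while $\hat S_i$ has become a function of $Y_i$ alone. That function is a candidate in the minimum (2), so the conditional mean of $d(S_i,\hat S_i)$ is at least $d^*(x_i(m))$. Averaging over the conditioning and over $i$ gives (7), and completes the proof of Theorem 1. ∎

Neither direction perturbs $D$. The endpoint $D=\min_xd^*(x)$, where $C(D)$ can be positive [1, Sec. VI-B], thus needs no separate treatment.

## V. Channels with Input Constraints

The same proof gives the extension in [1, Thm. 2]. Let $v:\mathcal X\to[0,v_{\max}]$ be an input cost, and write $v(p)=\sum_xp(x)v(x)$. The average cost of a code is $v(p_n)$. Define $C(D,V)$ by adding the requirement $\limsup_nv(p_n)\le V$ to the definition of $C(D)$.

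**Theorem 2** ([1]). *If some $p$ has $d^*(p)\le D$ and $v(p)\le V$, then*

$$
C(D,V)=\max\{I(p):d^*(p)\le D,\ v(p)\le V\}.
$$

*Otherwise no rate is achievable.*

*Proof:* For achievability, fix a feasible $p$ and draw the codebook as in Section III. Then $v(p_n)$ is an average of $nK$ independent variables in $[0,v_{\max}]$, each with mean $v(p)$. Its variance is at most $v_{\max}^2/n$, so $\mathbf E|v(p_n)-v(p)|\le v_{\max}n^{-1/2}$. Add the nonnegative term $n^{1/4}|v(p_n)-v(p)|$ to the score. The right side of (5) grows by at most $v_{\max}n^{-1/4}$ and still tends to $D$. The chosen codes therefore achieve $(R,D)$ and also satisfy $v(p_n)\to v(p)\le V$.

For the converse, the limit $p$ found in Section IV also satisfies $v(p)\le\limsup_nv(p_n)\le V$. ∎

## VI. Conclusions

We have proved the capacity-distortion theorem of [1] from first principles, for all finite alphabets and all distortion levels, with or without an input cost. Achievability reduces to averaging one score over unconstrained random codebooks, and the converse reduces to two inequalities for the letter frequencies of a code. The Rayleigh fading and multiple access results of [1] were not treated here. For the latter, it would be of interest to see how much of the simplification survives the need for time sharing.
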